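\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ob}{\mathfrak o}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ut}{\widetilde U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title[Gauge actions of 2-graphs]{Classification of gauge actions on simple $C^*$-algebras of strongly connected 2-graphs}
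\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graded $K$-theory classifies the gauge actions on the $C^*$-algebras of primitive graphs. We solve the corresponding problem in rank two. To every morphism between the graded $K$-groups of two finite strongly connected 2-graphs we attach an obstruction of order at most two, given by the signs of finitely many permutations. When the $C^*$-algebras are simple, we prove that a morphism lifts to a gauge-equivariant $*$-homomorphism, and an isomorphism to a gauge-equivariant isomorphism, precisely when this obstruction vanishes.

In particular, graded $K$-theory alone is not a complete invariant, even for simple algebras. For aperiodic 2-graphs with one vertex and $m$ blue and $n$ red edges, the complete invariant is the pair $(m,n)$ together with, when $mn$ is odd, the sign of the factorisation rule.
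\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

The higher-rank graphs of Kumjian and Pask \cite{KP} generalise directed graphs by allowing paths to have a degree in $\N^k$. The $C^*$-algebra $C^*(\Lambda)$ of a $k$-graph carries a gauge action $\gamma$ of $\T^k$, and the basic invariant of this action is graded $K$-theory: an ordered, pointed $\Z[\Z^k]$-module which depends only on the adjacency matrices of $\Lambda$.

For $k=1$, Hazrat \cite{Ha} conjectured that graded $K$-theory is a complete invariant. The algebraic form of the conjecture has recently been disproved by Bilich and Dor-On \cite{BD}. For $C^*$-algebras of graphs with primitive adjacency matrix, however, classification of the gauge action holds by a theorem of Bratteli and Kishimoto \cite{BK}.

In higher rank the problem was taken up by Hazrat, Mukherjee, Pask and Sardar \cite{HMPS} in the setting of Kumjian--Pask algebras. They ask for which $k$-graphs graded $K$-theory classifies \cite[Problem 1.1]{HMPS}, and when a morphism of graded $K$-groups can be lifted \cite[Question 1.2]{HMPS}. They give two 2-graphs with non-simple algebras for which classification fails, and a combinatorial \emph{bridging} condition which is sufficient for lifting. The new feature in rank two is the factorisation rule, which graded $K$-theory does not see. Neither does the ordinary $K$-theory of $C^*(\Lambda)$, by \cite{FGS}.

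In this paper we answer both questions for the $C^*$-algebras of all finite, strongly connected, aperiodic 2-graphs. We associate to a morphism $h$ of graded $K$-groups an obstruction $\ob(h)$, which records the parity of the failure of the bridging condition. The main results, Theorems \ref{thm:lift} and \ref{thm:main}, say that $h$ lifts to an equivariant $*$-homomorphism if and only if $\ob(h)=0$, and that the lift can be taken to be an isomorphism when $h$ is one. The obstruction is non-zero already for 2-graphs with one vertex and simple $C^*$-algebra.

By duality, this is a classification of certain actions of $\Z^2$ on stable AF algebras. The closest earlier results are those of Nakamura \cite{Na}, Katsura and Matui \cite{KM} and Matui \cite{Ma}, which concern $\Z^2$-actions on unital AF algebras that are trivial on $K_0$, and the recent classification of strongly outer actions on unital stably finite algebras in \cite{CT}. Our actions scale the traces of a non-unital algebra and are non-trivial on $K_0$, and we argue directly. We use a Lipschitz filling result from \cite{KM}, and our uniqueness lemma follows the scheme of the cohomology vanishing theorem there. Comparing homomorphisms by means of Rohlin towers for a shift goes back to R{\o}rdam \cite{Ro1}.

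In Section 1 we define and compute the obstruction. Section 2 constructs Rohlin towers, and Section 3 uses them to prove existence and uniqueness of equivariant homomorphisms. The classification is in Section 4. In Section 5 we draw a consequence for Kumjian--Pask algebras and state which cases are not covered.

\subsection{Preliminaries and notation}

A \emph{2-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^2$ such that a path of degree $m+n$ factors uniquely as a path of degree $m$ followed by one of degree $n$. We put $\Lambda^n=d^{-1}(n)$ and $\one=\e_1+\e_2$, and call paths of degree $\e_1$ and $\e_2$ \emph{blue} and \emph{red edges}. The matrices $A_i(v,w)=|v\Lambda^{\e_i}w|$ commute. The algebra $C^*(\Lambda)$ is universal for partial isometries $S_\mu$, where the $P_v=S_v$ are mutually orthogonal projections and
\[
S_\mu S_\nu=S_{\mu\nu},\qquad S_\mu^*S_\mu=P_{s(\mu)},\qquad P_v=\sum_{\mu\in v\Lambda^n}S_\mu S_\mu^*.
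\]
The gauge action is $\gamma_z(S_\mu)=z^{d(\mu)}S_\mu$, and $y$ has \emph{degree} $n$ if $\gamma_z(y)=z^ny$.

\emph{All 2-graphs are assumed to be finite and strongly connected}: each $\Lambda^n$ is finite and non-empty, and $v\Lambda w\neq\emptyset$ for all vertices $v,w$. Then $(1+A_1)(1+A_2)$ is primitive. Hence $A_1$ and $A_2$ have strictly positive common eigenvectors
\[
A_i\xi=\lambda_i\xi,\qquad \ell A_i=\lambda_i\ell,\qquad \textstyle\sum_v\xi_v=\sum_v\ell_v\xi_v=1,
\]
and any non-negative common right eigenvector is a multiple of $\xi$. We call $\Lambda$ \emph{primitive} if $A_1A_2$ is primitive. We call it \emph{aperiodic} if the shifts by distinct elements of $\N^2$ are distinct maps on the infinite path space $\Lambda^\infty$. This is equivalent to simplicity of $C^*(\Lambda)$, see \cite{aHLRS}, and it forces $\lambda_1\lambda_2>1$.

The fixed point algebra $\F$ of $\gamma$ is the closed union of the finite dimensional algebras $\F_n=\operatorname{span}\{S_\mu S_\nu^*:\mu,\nu\in\Lambda^n\}$. Having strictly positive left and right eigenvectors, $A_1A_2$ is a direct sum of irreducible matrices. So $\F$ is a finite direct sum of simple AF algebras with unique trace, and each $P_v\F P_v$ is simple. If $\Lambda$ is primitive, $\F$ itself is simple. The faithful trace given by $\tau(S_\mu S_\nu^*)=\delta_{\mu,\nu}\lambda^{-d(\mu)}\xi_{s(\mu)}$ satisfies
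\begin{equation}\label{eq:kms}
\tau(yxy^*)=\lambda^{-n}\tau(y^*yx)\qquad(x\in\F,\ y\text{ of degree }n).
\end{equation}

Choosing one path $\mu_v\in\Lambda^n$ with source $v$ for each vertex gives an isometry $V_n=\sum_vS_{\mu_v}$ of degree $n$. Let $t^n$ be the map on $K_0(\F)$ induced by $x\mapsto V_nxV_n^*$. For any partial isometry $y$ of degree $n$, the element $yV_n^*\in\F$ shows that $[yy^*]=t^n[y^*y]$. The group $K_0(\F)$ is generated by the classes $t^n[P_v]$, subject to $[P_v]=\sum_wA_i(v,w)t^{\e_i}[P_w]$, and the $t^n$ extend to an action of $\Z^2$. The \emph{graded $K$-theory} $\K(\Lambda)$ is the ordered $\Z[\Z^2]$-module $K_0(\F)$ together with $[1]$. A \emph{morphism} is a positive module map preserving $[1]$. Every unital equivariant $*$-homomorphism induces one.

We also need some facts on unitary groups. Let $G$ be a finite direct sum of simple unital AF algebras with unique trace. Let $Z$ be the self-adjoint part of its centre and $\tr$ the centre-valued trace. A class $y\in K_0(G)$ is positive whenever $\tr(y)$ is strictly positive. The universal cover $\Ut(G)$ of the unitary group consists of homotopy classes of paths starting at $1$. It is a central extension of $U(G)$ by $K_0(G)$, a projection $p$ corresponding to the loop $e^{2\pi itp}$. For $x\in\Ut(G)$ let $|x|$ be the infimum of the lengths of the paths representing $x$, and let
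\[
\Delta(x)=\frac1{2\pi i}\int_0^1\tr\bigl(x'(t)x(t)^*\bigr)\,dt\in Z
\]
be the determinant of de la Harpe and Skandalis \cite{HS}. Then $\Delta$ is a homomorphism, $\|\Delta(x)\|\le|x|/2\pi$, and $|xy^{-1}|$ is a bi-invariant metric. Unital $*$-homomorphisms act on $\Ut$ without increasing $|\cdot|$, and $\Ad u$ acts as conjugation by any lift of $u$. If $|x|<1$, then $x$ is represented by a path $e^{ith}$ with $\|h\|\le|x|$.

\begin{lemma}\label{lem:length}
For all $x\in\Ut(G)$ we have $|x|\le14\pi(1+\|\Delta(x)\|)$.
\end{lemma}
\begin{proof}
Unitaries with finite spectrum are dense in $U(G)$, so $x=yx'$ with $|x'|\le2\pi$ and $y\in K_0(G)$. Take an integer $k$ with $\|\tr(y)\|<k\le\|\Delta(x)\|+2$. Then $0\le y+k[1]\le2k[1]$, so by Riesz decomposition $y+k[1]$ is a sum of $2k$ classes of projections in $G$. Hence $|y|\le6\pi k$.
\end{proof}

\begin{proposition}[{\cite[Proposition 4.6]{KM}}]\label{prop:fill}
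For every $C$ there is $C'$ with the following property. If $G$ is a unital AF algebra, then every null-homotopic $C$-Lipschitz map from the boundary of $[0,1]^2$ to $U(G)$ extends to a $C'$-Lipschitz map $[0,1]^2\to U(G)$.
\end{proposition}

For a $C^*$-algebra $A$ we write $A_\infty=\ell^\infty(A)/c_0(A)$, and we identify $A$ with the constant sequences.

\section{The obstruction}

We fix 2-graphs $\Omega$ and $\Lambda$ and a morphism $h:\K(\Omega)\to\K(\Lambda)$. The matrices of $\Omega$ are denoted $B_i$, and $\F,\tau,\lambda,\xi$ refer to $\Lambda$. It is easy to represent the blue and the red graph of $\Omega$ separately, so we begin by ignoring the factorisation rule.

\begin{definition}
A \emph{skeleton family} $T$ for $h$ consists of projections $Q_v\in\F$, $v\in\Omega^0$, with sum $1$ and $[Q_v]=h[P_v]$, and of elements $T_f\in C^*(\Lambda)$ of degree $d(f)$, one for each edge $f$ of $\Omega$, such that
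\[
T_f^*T_f=Q_{s(f)},\qquad Q_v=\sum_{f\in v\Omega^{\e_i}}T_fT_f^*\quad(i=1,2).
\]
We put $G=\bigoplus_vQ_v\F Q_v$ and define unital endomorphisms $\rho_i$ of $G$, and a unitary $w\in G$ called the \emph{defect} of $T$, by
\[
\rho_i(x)=\sum_{f\in\Omega^{\e_i}}T_fxT_f^*,\qquad w=\sum_{fg=g'f'}T_fT_g(T_{g'}T_{f'})^*.
\]
The last sum runs over $\Omega^\one$, with $f,f'$ blue and $g,g'$ red.
\end{definition}

We have $T_fx=\rho_i(x)T_f$ for $x\in G$ and $f\in\Omega^{\e_i}$. We also have $wT_{g'}T_{f'}=T_fT_g$, and hence
\begin{equation}\label{eq:commute}
\rho_1\rho_2=\Ad w\circ\rho_2\rho_1.
\end{equation}
The skeleton families with $w=1$ are exactly the unital equivariant $*$-homomorphisms $C^*(\Omega)\to C^*(\Lambda)$ inducing $h$.

\begin{lemma}\label{lem:families}
Skeleton families for $h$ exist. If $T$ and $T'$ are two of them, then after conjugating $T'$ by a unitary of $\F$ we have $Q'_v=Q_v$, and there are $a_1,a_2\in U(G)$ with $T'_f=a_iT_f$ for $f\in\Omega^{\e_i}$. In that case
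\begin{equation}\label{eq:action}
w'=a_1\rho_1(a_2)\,w\,\rho_2(a_1)^{-1}a_2^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
As $\F$ is AF, there is a partition of unity $(Q_v)$ with the prescribed classes, unique up to conjugation. Since $h$ is a module map, $Q_v$ splits as a sum of projections $Q_f$, $f\in v\Omega^{\e_i}$, with $[Q_f]=t^{\e_i}[Q_{s(f)}]$. Put $T_f=u_fV_{\e_i}Q_{s(f)}$, where $u_f\in\F$ is a partial isometry from $V_{\e_i}Q_{s(f)}V_{\e_i}^*$ to $Q_f$. For the second claim take $a_i=\sum_{f\in\Omega^{\e_i}}T'_fT_f^*$. Then $T'_fT'_g=a_1\rho_1(a_2)T_fT_g$ and $T'_{g'}T'_{f'}=a_2\rho_2(a_1)T_{g'}T_{f'}$, which gives \eqref{eq:action}.
\end{proof}

From now on the $Q_v$ are fixed. A \emph{marked family} is a skeleton family together with a lift of its defect to $\Ut(G)$, which we again call $w$. A homomorphism is always marked by $1$. Reading \eqref{eq:action} in $\Ut(G)$ defines an action of $\Ut(G)^2$ on marked families, since $\rho_i'=\Ad a_i\circ\rho_i$. By \eqref{eq:commute}, acting by $a_i=b\rho_i(b)^{-1}$ conjugates both $T$ and $w$ by $b$.

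The commuting unital positive maps $\Pi_i=\tr\circ\rho_i|_Z$ on $Z$ do not depend on $T$, and $\Delta\circ\rho_i=\Pi_i\circ\Delta$. Thus \eqref{eq:action} gives
\begin{equation}\label{eq:det}
\Delta(w')=\Delta(w)+(1-\Pi_2)\Delta(a_1)-(1-\Pi_1)\Delta(a_2).
\end{equation}

\begin{definition}
Let $Z_0=(1-\Pi_1)Z+(1-\Pi_2)Z$. A marked family is \emph{balanced} if $\Delta(w)\in Z_0$. The \emph{obstruction} of $h$ is the class
\[
\ob(h)=[\Delta(w)]\in Z\big/\bigl(Z_0+\tr K_0(G)\bigr).
\]
\end{definition}

By Lemma \ref{lem:families} and \eqref{eq:det}, this class is independent of all choices. It vanishes exactly when there is a balanced marked family. In particular, it vanishes if $h$ lifts.

\begin{lemma}\label{lem:markov}
The space $Z^\Pi$ of common fixed points of $\Pi_1$ and $\Pi_2$ is spanned by mutually orthogonal projections fixed by $\rho_1$ and $\rho_2$. We have $Z=Z^\Pi\oplus Z_0$. If $E$ denotes the projection onto $Z^\Pi$, there are operators $R_1,R_2$ commuting with the $\Pi_i$ such that
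\[
R_1(1-\Pi_1)+R_2(1-\Pi_2)=1-E.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:kms}, $(\tau(Q_v))_v$ is an eigenvector of $B_i$ with eigenvalue $\lambda_i$. So $\Omega$ has the same eigenvalues $\lambda_i$ as $\Lambda$. Let $\ell$ be the left eigenvector of $\Omega$. Again by \eqref{eq:kms}, the faithful trace
\[
\bar\tau(x)=\sum_v\ell_v\,\tau(Q_vx)
\]
on $G$ is invariant under $\rho_1$ and $\rho_2$. If $z\in Z^\Pi$, then $\Pi_i|z|\ge|z|$, and applying $\bar\tau$ gives equality. So $Z^\Pi$ is a sublattice containing $1$, and is spanned by orthogonal projections. For such a projection $z$, the equation $\tr\rho_i(z)=z$ forces $\rho_i(z)=z$.

The $\Pi_i$ are contractions of the Hilbert space $L^2(Z,\bar\tau)$. By strict convexity, $\Pi=\frac14(1+\Pi_1)(1+\Pi_2)$ has fixed space $Z^\Pi$, and $Z=Z^\Pi\oplus(1-\Pi)Z$. The remaining claims follow because $1-\Pi$ is invertible on the second summand and lies in the ideal generated by $1-\Pi_1$ and $1-\Pi_2$.
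\end{proof}

If $\Lambda$ is primitive, then $Z=\R^{\Omega^0}$ and $Z^\Pi=\R1$. In this case $\bar\tau$ identifies $\ob(h)$ with an element of $\R/\Gamma$, where
\[
\Gamma=\sum_{v\in\Omega^0,\ u\in\Lambda^0}\Z[\lambda_1^{\pm1},\lambda_2^{\pm1}]\,\ell_v\xi_u.
\]

We now compute the obstruction. For large $n$ there is a non-negative integer matrix $R$ with
\[
h[P_v]=\sum_uR(v,u)\,t^n[P_u],\qquad B_iR=RA_i,\qquad\sum_vR(v,u)=|\Lambda^nu|.
\]
Indeed, the last two identities hold in the inductive limit $K_0(\F)$, and so they hold exactly after increasing $n$. Choose a labelling $c:\Lambda^n\to\Omega^0$ which gives the label $v$ to $R(v,u)$ of the paths with source $u$. Label longer paths by their initial segments. Since $B_iR=RA_i$, we may choose bijections
\[
\Phi_i:\{(f,\mu)\in\Omega^{\e_i}\times\Lambda^n:s(f)=c(\mu)\}\longrightarrow\Lambda^{n+\e_i}
\]
such that $\Phi_i(f,\mu)$ has label $r(f)$ and source $s(\mu)$. Extend them by $\Phi_i(f,\mu\nu)=\Phi_i(f,\mu)\nu$. Then
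\[
\pi\bigl(\Phi_2(g',\Phi_1(f',\mu))\bigr)=\Phi_1(f,\Phi_2(g,\mu))\qquad(fg=g'f'\in\Omega^\one)
\]
defines a permutation $\pi$ of $\Lambda^{n+\one}$ preserving labels and sources. Up to conventions, the bridging condition of \cite{HMPS} asks for $\pi=\id$. Let $(-1)^{\eps(v,u)}$, with $\eps(v,u)\in\{0,1\}$, be the sign of $\pi$ on the set of paths with label $v$ and source $u$. When this set is non-empty, let $\kappa_{v,u}$ be any path in it.

\begin{proposition}\label{prop:parity}
The obstruction $\ob(h)$ is the class of
\[
\frac12\sum_{v,u}\eps(v,u)\tr\bigl(S_{\kappa_{v,u}}S_{\kappa_{v,u}}^*\bigr).
\]
In particular $2\ob(h)=0$. If $\Lambda$ is primitive, then
\[
\ob(h)=\frac12\,\lambda^{-n-\one}\sum_{v,u}\ell_v\,\eps(v,u)\,\xi_u\in\tfrac12\Gamma/\Gamma.
\]
\end{proposition}
\begin{proof}
The elements
\[
Q_v=\sum_{c(\mu)=v}S_\mu S_\mu^*,\qquad T_f=\sum_{c(\mu)=s(f)}S_{\Phi_i(f,\mu)}S_\mu^*
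\]
form a skeleton family with defect $w=\sum_\kappa S_{\pi(\kappa)}S_\kappa^*$. This is a direct sum of permutation matrices, one for each pair $(v,u)$. A unitary matrix of determinant $(-1)^\eps$ has the form $e^{2\pi ik}$ with $\operatorname{Tr}(k)\in\eps/2+\Z$.
\end{proof}

\begin{example}\label{ex:one}
A 2-graph $\Lambda$ with one vertex, $m$ blue edges and $n$ red edges is given by a permutation $\theta_\Lambda$ of $\{1,\dots,m\}\times\{1,\dots,n\}$, through $f_ig_j=g_{j'}f_{i'}$ for $(i',j')=\theta_\Lambda(i,j)$. Here $\K(\Lambda)=\Z[1/mn]$, and $t^{\e_1},t^{\e_2}$ act as $1/m,1/n$. There is a morphism between two such modules only if the pairs $(m,n)$ agree, and it is then the identity. The family $T_f=S_f$ has as defect a permutation matrix of sign $(-1)^\eps=\operatorname{sgn}\theta_\Omega\operatorname{sgn}\theta_\Lambda$. Hence
\[
\ob(\id)=\frac{\eps}{2mn}\in\R\big/\Z[1/mn].
\]
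This is non-zero exactly when $mn$ is odd and the signs differ.

Take $(m,n)=(3,5)$, $\theta_\Lambda=\id$ and $\theta_\Omega$ a transposition. The shift by $(k,l)$ is $3^k5^l$-to-one, so both 2-graphs are aperiodic. Their $C^*$-algebras are thus simple and have the same graded $K$-theory, but there is no unital equivariant $*$-homomorphism between them.
\end{example}

\section{Rohlin towers}

In this section $\Lambda$ is aperiodic. On the commutant $\mathcal D$ of the vertex projections in $C^*(\Lambda)$, the formula
\[
\sigma^n(x)=\sum_{\mu\in\Lambda^n}S_\mu xS_\mu^*
\]
defines an action of $\N^2$ by unital, degree-preserving endomorphisms. We write $\sigma_i=\sigma^{\e_i}$. The range of $\sigma^n$ commutes with $\F_n$. The algebra $\G=\mathcal D\cap\F$ is the algebra $G$ of the family $T_f=S_f$, for which $\rho_i=\sigma_i$, and we use $\tr$, $\Pi_i$ and $\bar\tau$ accordingly. The centre of $\G$ is spanned by the $P_v$, and $Z^\Pi=\R1$ by strong connectivity.

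\begin{lemma}\label{lem:base}
Let $R\in\N$ be coprime to the orders of all roots of unity which are eigenvalues of $\Pi_1$ or $\Pi_2$, and let $\eps>0$. There is a projection $p\in\G$ with $\tr(p)>(1-\eps)/R^2$ such that the projections $\sigma^g(p)$, $g\in[0,R)^2$, are mutually orthogonal.
\end{lemma}
\begin{proof}
On the diagonal $C(\Lambda^\infty)\subseteq\G$, the map $\sigma^n$ is composition with the shift. The trace $\bar\tau$ restricts to a shift-invariant probability measure, equivalent to the measure given by $\tau$. By \cite[Proposition 8.2]{aHLRS}, for an aperiodic 2-graph the set on which two distinct shifts agree is null for the latter measure. Hence the natural extension to two-sided paths is an essentially free action of $\Z^2$.

For any $k$, the Rohlin lemma \cite{KW} gives a set whose translates over $[0,kR)^2$ are disjoint and have total measure greater than $1-\eps/2$. Approximate it by a clopen set, remove the overlaps, and translate so that it depends only on coordinates in $\N^2$. We obtain a projection $p'\in\G$ with orthogonal translates over $[0,kR)^2$ and $1\ge(kR)^2\bar\tau(p')>1-\eps/2$. Put $p=\sum_{j\in[0,k)^2}\sigma^{Rj}(p')$. Then
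\[
R^2\tr(p)=\frac1{k^2}\sum_{j\in[0,k)^2}\Pi_1^{Rj_1}\Pi_2^{Rj_2}\bigl((kR)^2\tr(p')\bigr).
\]
The vector in brackets is bounded independently of $k$. By the choice of $R$, the averages of operators converge in norm to $z\mapsto\bar\tau(z)1$. So a large $k$ will do.
\end{proof}

The next step is to make the tower cyclic. As $\sigma$ may act non-trivially on $K_0(\G)$, the levels of a tower need not be equivalent in $\G$. We connect them by isometries of non-zero degree instead, and use a slowly varying window as in Berg's technique.

\begin{lemma}\label{lem:cyclic}
For $K\in\N$ and $\eps>0$ there are mutually orthogonal projections $E_x\in\G$, $x\in(\Z/K)^2$, with
\[
\|\sigma_i(E_x)-E_{x+\e_i}\|<\eps,\qquad\tr(E_x)>(1-\eps)/K^2.
\]
\end{lemma}
\begin{proof}
Fix an integer $J>2\pi/\eps$. Take a large $R$ as in Lemma \ref{lem:base}, and let $K'$ be the largest multiple of $K$ with $K'+J<R$. We may assume $R\le2K'$. Let $p$ be given by that lemma, with $\eps/4$ in place of $\eps$.

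Choose a large multiple $m$ of $\one$ for which there is a path $\mu_v\in v\Lambda^mv$ at every vertex. Then $V=\sum_vS_{\mu_v}\in\mathcal D$ is an isometry of degree $m$. By \eqref{eq:kms}, every such isometry $y\in\mathcal D$ has $\tr(yy^*)=\lambda^{-m}$. As $\lambda^{-m}$ is small, there is an integer $k$ with
\[
(1-\eps/2)/R^2<k\lambda^{-m}<\tr(p).
\]
So $p$ contains $k$ orthogonal projections equivalent to $VV^*$ in $\G$. This gives isometries $y_1,\dots,y_k\in\mathcal D$ of degree $m$ with orthogonal ranges under $p$.

Define $\chi:\Z\to[0,1]$ to be $\sin(\pi j/2J)$ on $[0,J]$, to be $1$ on $[J,K']$, to be $\cos(\pi(j-K')/2J)$ on $[K',K'+J]$, and to be $0$ elsewhere. Put $\chi(g)=\chi(g_1)\chi(g_2)$ for $g\in\Z^2$. The squares of the values of $\chi$ on any coset $x\in(\Z/K')^2$ add up to $1$. Hence
\[
z_{x,a}=\sum_{g\in x}\chi(g)\,\sigma^g(y_a)
\]
are isometries of degree $m$ with mutually orthogonal ranges. The difference
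\[
\sigma_i(z_{x,a})-z_{x+\e_i,a}=\sum_{g\in x+\e_i}\bigl(\chi(g-\e_i)-\chi(g)\bigr)\sigma^g(y_a)
\]
has at most four terms, all with $g\in[0,R)^2$, so its norm is at most $\pi/J$. These differences also have mutually orthogonal ranges.

For $x\in(\Z/K)^2$, let $E_x$ be the sum of the projections $z_{x',a}z_{x',a}^*$ over all $a$ and all $x'$ reducing to $x$. Viewing the $z_{x',a}$ as a row, we get $\|\sigma_i(E_x)-E_{x+\e_i}\|\le2\pi/J$. Finally $\tr(E_x)=(K'/K)^2k\lambda^{-m}$, and $K'/R\to1$ as $R\to\infty$.
\end{proof}

We remove the remainder by Kishimoto's method \cite{Ki}. Put $X_N=\Z/N\sqcup\Z/(N+1)$, on which $\Z$ acts by translation.

\begin{lemma}\label{lem:partition}
For $N\in\N$ and $\eps>0$ there are projections $p_j\in\G$, $j\in X_N$, with sum $1$, such that $\|\sigma_1(p_j)-p_{j+1}\|<\eps$ and $\|\sigma_2(p_j)-p_j\|<\eps$.
\end{lemma}
\begin{proof}
Partitions of unity lift, so it suffices to find the $p_j$ in $\G_\infty$. Let $L$ be a large multiple of $N$, let $M$ be large, and put $K=LM$. By Lemma \ref{lem:cyclic} and comparison of projections, $\G_\infty$ contains orthogonal projections $E_x$, $x\in(\Z/K)^2$, with $\sigma_i(E_x)=E_{x+\e_i}$, and a partial isometry $u$ with
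\[
u^*u=q:=1-\sum_xE_x,\qquad uu^*\le E_0.
\]
The projection $q$ is fixed by $\sigma$. Put
\[
v=(MK)^{-1/2}\sum_{a=0}^{M-1}\sum_{b=0}^{K-1}\sigma^{(La,b)}(u).
\]
Then $v^*v=q$, $\|\sigma_1^L(v)-v\|\le2M^{-1/2}$ and $\|\sigma_2(v)-v\|\le2K^{-1/2}$. For $0\le j<L$, the range of $\sigma_1^j(v)$ lies under $E'_j=\sum_{x_1\equiv j\ (L)}E_x$.

The row $W=(v,\sigma_1(v),\dots,\sigma_1^{L-1}(v),q)$ defines a $*$-homomorphism $\iota:M_{L+1}\to\G_\infty$ by $\iota(m)=WmW^*$. Let $C_k$ be the cyclic shift matrix of size $k$, and let $U=C_L\oplus1$. For contractions $m$ we have
\[
\|\sigma_1\iota(m)-\iota(UmU^*)\|\le4M^{-1/2},\qquad\|\sigma_2\iota(m)-\iota(m)\|\le4M^{-1/2}.
\]
Summing the projections $E'_j-\sigma_1^j(vv^*)$ over the residue classes of $j$ modulo $N$ gives a tower indexed by $\Z/N$. It has sum $1-\iota(1)$ and satisfies the required estimates up to $4M^{-1/2}$.

It remains to partition $\iota(1)$. For both $U$ and $U'=C_{L-N}\oplus C_{N+1}$, the number of eigenvalues in an arc of normalised length $s$ differs from $(L+1)s$ by at most $2$. Ordering the eigenvalues by argument, we see that $U$ is within $O(1/L)$ of a conjugate of $U'$. Since $N$ divides $L-N$, there is a partition of unity in $M_{L+1}$, indexed by $X_N$, which $\Ad U'$ permutes exactly. Conjugate it, apply $\iota$, and add the tower found above to the part indexed by $\Z/N$.
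\end{proof}

\begin{proposition}\label{prop:rohlin}
For every $N$ there are projections $E_x\in\F_\infty$, $x\in X_N^2$, with sum $1$, such that
\[
yE_x=E_{x+n}\,y
\]
for all $n\in\N^2$ and all $y\in C^*(\Lambda)$ of degree $n$.
\end{proposition}
\begin{proof}
Take $(p_j)$ from Lemma \ref{lem:partition} with $\eps=1/k$. After a small perturbation it lies in $\G\cap\F_m$ for some $m$. Take $(p'_j)$ from the same lemma with the colours exchanged. The products $p_{j}\sigma^m(p'_{j'})$ form a partition of unity indexed by $X_N^2$, which $\sigma_1$ and $\sigma_2$ permute up to $O(1/k)$. Apply $\sigma^{k\one}$, so that it commutes with $\F_{k\one}$, and let $k$ vary. We get projections $E_x\in\G_\infty$ commuting with $\F$, with $\sigma^n(E_x)=E_{x+n}$.

Now $S_\mu E_x=E_{x+n}S_\mu$ for $\mu\in\Lambda^n$. An element $y$ of degree $n$ equals $\sum_{\mu\in\Lambda^n}S_\mu(S_\mu^*y)$, where $S_\mu^*y\in\F$.
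\end{proof}

\section{Existence and uniqueness}

We return to the setting of Section 1, and assume that $\Lambda$ is aperiodic. The projections of Proposition \ref{prop:rohlin} commute with $G$ and lie in $G_\infty$. For every skeleton family they satisfy $\rho_i(E_x)=E_{x+\e_i}$. So there is a unital $*$-homomorphism
\[
\Psi:C(X_N^2,G)\to G_\infty,\qquad\Psi(b)=\sum_xb_xE_x,
\]
which is the inclusion on constant functions and satisfies
\begin{equation}\label{eq:psi}
\rho_i(\Psi(b))=\sum_x\rho_i(b_x)E_{x+\e_i}.
\end{equation}
The word \emph{orbit} refers to the action of $\Ut(G)^2$ on marked families.

The first lemma is the stability argument of Herman and Ocneanu \cite{HO}, carried out in the universal cover.

\begin{lemma}\label{lem:small}
The orbit of a balanced marked family contains marked families with $|w|$ arbitrarily small.
\end{lemma}
\begin{proof}
Every element of $Z$ is the determinant of a central exponential. So by \eqref{eq:det} we may assume that $\Delta(w)=0$. Acting by $(1,b)$ replaces $w$ by $\rho_1(b)wb^{-1}$.

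Define $c_0=1$ and $c_{j+1}=\rho_1(c_j)w$ in $\Ut(G)$, so that $\Delta(c_j)=0$. Let $N_1\in\{N,N+1\}$. By Lemma \ref{lem:length} there are $y_0=c_{N_1},y_1,\dots,y_{N_1}=1$ with $|y_jy_{j+1}^{-1}|\le15\pi/N$. Put $b_j=\rho_1^j(y_j)c_j$. Then $b_{N_1}=b_0$, and
\[
|\rho_1(b_j)wb_{j+1}^{-1}|=|\rho_1^{j+1}(y_jy_{j+1}^{-1})|\le15\pi/N.
\]
For $x=(j,j')\in X_N^2$ with $j\in\Z/N_1$, put $b_x=b_j$.

Represent $w$ and the $b_x$ by paths. For large $N$, each path $\rho_1(b_x)wb_{x+\e_1}^{-1}$ is homotopic, with fixed endpoints, to a path $e^{itk_x}$ with $\|k_x\|\le15\pi/N$. Apply $\Psi$ to these finitely many paths and homotopies. By \eqref{eq:psi} we get a path $b$ in $U(G_\infty)$, and a homotopy from $\rho_1(b)wb^{-1}$ to $e^{itk}$ with $\|k\|\le15\pi/N$. For compact $Y$, the algebra $C(Y,G_\infty)$ embeds in $C(Y,G)_\infty$. So the path and the homotopy are represented by sequences of paths and homotopies in $U(G)$, satisfying the same relations up to errors which tend to zero uniformly. A late term of the sequence gives $b\in\Ut(G)$ with $|\rho_1(b)wb^{-1}|<16\pi/N$.
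\end{proof}

\begin{lemma}\label{lem:unique}
For every $\eps>0$ there is $\eta>0$ with the following property. If $(T,w)$ and $(T',w')$ lie in the same orbit and $|w|,|w'|<\eta$, then there is $b\in U(G)$ with $\|bT_fb^*-T'_f\|<\eps$ for all edges $f$.
\end{lemma}
\begin{proof}
We will choose $N$ first and $\eta$ afterwards. The constants implied by $O(\cdot)$ depend only on $h$. Let $(a_1,a_2)\in\Ut(G)^2$ carry $(T,w)$ to $(T',w')$, and define $1$-Lipschitz maps of $\Ut(G)$, and of $U(G)$, by
\[
\alpha_i(x)=a_i\rho_i(x).
\]
Since $bT_fb^*=b\rho_i(b)^*T_f$, we need $b\in U(G)$ with $\|\alpha_i(b)-b\|<\eps$. By \eqref{eq:commute} and \eqref{eq:action} we have $\alpha_1\alpha_2(x)=w'\alpha_2\alpha_1(x)w^{-1}$. So $\alpha_1$ and $\alpha_2$ commute up to $2\eta$, uniformly on $\Ut(G)$. Fix $N_1,N_2\in\{N,N+1\}$.

\smallskip\noindent\emph{Step 1: a point which moves a bounded distance.}
Put $d_i=\Delta(a_i)$. By \eqref{eq:det},
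\[
(1-\Pi_2)d_1-(1-\Pi_1)d_2=O(\eta).
\]
With the notation of Lemma \ref{lem:markov}, the element $z=R_1d_1+R_2d_2$ therefore satisfies $(1-\Pi_i)z=(1-E)d_i+O(\eta)$ for $i=1,2$. Choose $x_0\in\Ut(G)$ with $\Delta(x_0)=z$. Then $\Delta(\alpha_i(x_0))=z+Ed_i+O(\eta)$. As $\Pi_i$ is a contraction fixing $Z^\Pi$, it follows that
\[
\Delta(\alpha_i^{N_i}(x_0))=z+N_iEd_i+O(N\eta).
\]
By Lemma \ref{lem:markov} there is a class $\zeta_i\in K_0(G)\subseteq\Ut(G)$, fixed by $\rho_1$ and $\rho_2$, with $\|N_iEd_i+\tr(\zeta_i)\|\le1$. Put $\beta_i=\zeta_i\alpha_i^{N_i}$. The map $\beta_i$ covers $\alpha_i^{N_i}$ on $U(G)$, and $\beta_1$ and $\beta_2$ commute up to $2N_1N_2\eta$. If $N\eta$ is small, Lemma \ref{lem:length} gives
\[
|\beta_i(x_0)x_0^{-1}|\le42\pi.
\]

\smallskip\noindent\emph{Step 2: filling a square.}
Choose $43\pi$-Lipschitz paths $\gamma_i:[0,1]\to\Ut(G)$ from $\beta_i(x_0)$ to $x_0$. On the four sides of $[0,1]^2$ put
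\begin{align*}
y(s,1)&=\gamma_1(s), & y(1,t)&=\gamma_2(t),\\
y(s,0)&=k(s)\beta_2(\gamma_1(s)), & y(0,t)&=\beta_1(\gamma_2(t)).
\end{align*}
Here $k$ is a path from $\beta_1\beta_2(x_0)\,\beta_2\beta_1(x_0)^{-1}$ to $1$ with Lipschitz constant $O(N^2\eta)$. This defines a loop in $\Ut(G)$, so its image in $U(G)$ is null-homotopic. When $N^2\eta$ is small, its Lipschitz constant is bounded by a universal constant. By Proposition \ref{prop:fill}, the image extends to a $C'$-Lipschitz map $y:[0,1]^2\to U(G)$, where $C'$ is universal.

\smallskip\noindent\emph{Step 3: assembling.}
For $0\le j<N_1$ and $0\le j'<N_2$ put
\[
b_{(j,j')}=\alpha_1^j\alpha_2^{j'}\bigl(y(j/N_1,\,j'/N_2)\bigr).
\]
We have $\alpha_1^{N_1}(y(1,t))=y(0,t)$, and $\alpha_2^{N_2}(y(s,1))$ is within $O(N^2\eta)$ of $y(s,0)$. Since the $\alpha_i$ are $1$-Lipschitz and almost commute, we obtain
\[
\|\alpha_i(b_x)-b_{x+\e_i}\|\le C'/N+O(N^2\eta)
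\]
for all $x\in\Z/N_1\times\Z/N_2$, including the indices which wrap around. Doing this for the four choices of $(N_1,N_2)$ defines $b_x$ for all $x\in X_N^2$. By \eqref{eq:psi}, the unitary $b=\sum_xb_xE_x\in G_\infty$ satisfies
\[
\|\alpha_i(b)-b\|\le C'/N+O(N^2\eta).
\]
Choose $N>2C'/\eps$, then choose $\eta$ small, and take a late term of a sequence of unitaries representing $b$.
\end{proof}

We write $\varphi\approx\psi$ if two equivariant $*$-homomorphisms are approximately unitarily equivalent by unitaries in the fixed point algebra.

\begin{proposition}\label{prop:orbit}
The orbit of a balanced marked family contains a homomorphism. If $\varphi$ and $\psi$ are homomorphisms in the same orbit, then $\varphi\approx\psi$.
\end{proposition}
\begin{proof}
The second claim is immediate from Lemma \ref{lem:unique}. For the first, let $\eta_n\downarrow0$ correspond to $\eps=2^{-n}$ in that lemma. By Lemma \ref{lem:small} the orbit contains marked families $(T^{(n)},w_n)$ with $|w_n|<\eta_n$. Conjugation by $U(G)$ preserves both the orbit and $|w_n|$. Conjugating successively, we may therefore assume that $\|T_f^{(n+1)}-T_f^{(n)}\|<2^{-n}$. The limit $T$ is a skeleton family with trivial defect.

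For large $n$ we have $T_f=a_iT^{(n)}_f$ with $a_i$ close to $1$. Lift the $a_i$ to short elements of $\Ut(G)$. The marking of $T$ obtained from $w_n$ by \eqref{eq:action} is then short and lies over $1\in U(G)$, so it equals $1$. Thus $T$ lies in the given orbit.
\end{proof}

Since $\ob(h)=0$ exactly when there is a balanced marked family, we have proved our first main result.

\begin{theorem}\label{thm:lift}
Let $\Omega$ and $\Lambda$ be finite strongly connected 2-graphs with $\Lambda$ aperiodic. For a morphism $h:\K(\Omega)\to\K(\Lambda)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $h$ is induced by a unital equivariant $*$-homomorphism $C^*(\Omega)\to C^*(\Lambda)$.
\item $\ob(h)=0$.
\end{enumerate}
\end{theorem}

\section{Classification}

\begin{lemma}\label{lem:inverse}
Let $\Omega$ and $\Lambda$ be aperiodic. Let $\varphi:C^*(\Omega)\to C^*(\Lambda)$ be a unital equivariant $*$-homomorphism inducing an isomorphism $h:\K(\Omega)\to\K(\Lambda)$. Then $h^{-1}$ has a lift $\psi$ with $\varphi\psi\approx\id$.
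\end{lemma}
\begin{proof}
Let $T$ be a skeleton family for $h^{-1}$ in $C^*(\Omega)$, with projections $Q_v$ and algebra $G$. Then $\varphi(T)$ is a skeleton family for the identity of $\K(\Lambda)$. Conjugating $\varphi$ by a unitary of $\F$, we may assume that $\varphi(Q_v)=P_v$. By Lemma \ref{lem:families}, $\varphi(T)$ has a marking $w'$ which puts it in the orbit of the identity homomorphism. In particular it is balanced.

The map $\varphi:G\to\G$ induces an order isomorphism on $K_0$. Hence $T$ has a marking $w$ with $\varphi(w)=w'$. Traces on a unital AF algebra correspond to states on $K_0$, so $z\mapsto\tr\varphi(z)$ is a linear isomorphism between the centres of $G$ and $\G$. It intertwines the maps $\Pi_i$ and the determinants. Therefore $(T,w)$ is balanced, and by Proposition \ref{prop:orbit} its orbit contains a homomorphism $\psi$. Applying $\varphi$, we see that $\varphi\psi$ lies in the orbit of $(\varphi(T),w')$, which is that of $\id$. So $\varphi\psi\approx\id$, again by Proposition \ref{prop:orbit}.
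\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega$ and $\Lambda$ be finite, strongly connected and aperiodic 2-graphs. The following are equivalent:
\begin{enumerate}[(i)]
\item $(C^*(\Omega),\gamma)\cong(C^*(\Lambda),\gamma)$.
\item There is a unital equivariant $*$-homomorphism $C^*(\Omega)\to C^*(\Lambda)$ inducing an isomorphism of graded $K$-theory.
\item There is an isomorphism $h:\K(\Omega)\to\K(\Lambda)$ with $\ob(h)=0$.
\end{enumerate}
Moreover, every $h$ as in (iii) is induced by an equivariant isomorphism.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by Theorem \ref{thm:lift}. Let $\varphi$ lift an isomorphism $h$. Using Lemma \ref{lem:inverse} twice, we find $\psi$ and $\varphi'$ with $\varphi\psi\approx\id$ and $\psi\varphi'\approx\id$. Then $\varphi\approx\varphi\psi\varphi'\approx\varphi'$, so $\psi\varphi\approx\id$ as well.

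Elliott's intertwining argument \cite[Corollary 2.3.4]{Ro2} now produces an isomorphism which is a pointwise limit of maps $\Ad u_n\circ\varphi$. The $u_n$ are products of the unitaries implementing the two equivalences and of their images under composites of $\varphi$ and $\psi$. They are thus fixed by $\gamma$. So the isomorphism is equivariant and induces $h$.
\end{proof}

There is a simple condition under which the obstruction disappears.

\begin{corollary}
Let $\Omega$ and $\Lambda$ be as in Theorem \ref{thm:main}, with $\Lambda$ primitive. Suppose that $2$ is invertible in $\Z[\lambda_1^{\pm1},\lambda_2^{\pm1}]$, as happens when $\lambda_1$ or $\lambda_2$ is an even integer. Then $(C^*(\Omega),\gamma)\cong(C^*(\Lambda),\gamma)$ if and only if $\K(\Omega)\cong\K(\Lambda)$.
\end{corollary}
\begin{proof}
Here $\frac12\Gamma=\Gamma$, so $\ob(h)=0$ by Proposition \ref{prop:parity}.
\end{proof}

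Combining Theorem \ref{thm:main} with Example \ref{ex:one} settles the case of one vertex explicitly.

\begin{corollary}
Let $\Omega$ and $\Lambda$ be aperiodic 2-graphs with one vertex. The following are equivalent:
\begin{enumerate}[(i)]
\item $(C^*(\Omega),\gamma)\cong(C^*(\Lambda),\gamma)$.
\item They have the same numbers $m$ and $n$ of blue and red edges, and either $mn$ is even or $\operatorname{sgn}\theta_\Omega=\operatorname{sgn}\theta_\Lambda$.
\end{enumerate}
\end{corollary}

For instance, the $15!$ factorisation rules for $(m,n)=(3,5)$ give exactly two gauge actions up to conjugacy. The $6!$ rules for $(m,n)=(2,3)$ all give the gauge action on $\mathcal O_2\otimes\mathcal O_3$.

\section{Further cases}

The obstruction also applies to the Kumjian--Pask algebras $\operatorname{KP}_k(\Lambda)$, which are defined over a field $k$ by the same relations as $C^*(\Lambda)$. It shows that an isomorphism of graded $K$-groups of aperiodic 2-graphs need not lift even to a homomorphism.

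\begin{proposition}
Let $\Omega$ and $\Lambda$ be the 2-graphs with $(m,n)=(3,5)$ from Example \ref{ex:one}, and let $k$ have characteristic different from $2$. There is no unital graded $k$-algebra homomorphism $\operatorname{KP}_k(\Omega)\to\operatorname{KP}_k(\Lambda)$.
\end{proposition}
\begin{proof}
The degree zero part of $\operatorname{KP}_k(\Lambda)$ is the union of the matrix algebras $M_{|\Lambda^p|}(k)$, $p\in\N^2$. The formula $x\mapsto\det(x)\otimes|\Lambda^p|^{-1}$ defines a homomorphism from its unit group to $k^\times\otimes\Z[1/15]$, which is invariant under $\sigma_1$ and $\sigma_2$. A graded homomorphism $\varphi$ would give units $a_i=\sum_{f\in\Omega^{\e_i}}\varphi(S_f)S_f^*$ of degree zero. As in \eqref{eq:action}, they would satisfy
\[
a_1\sigma_1(a_2)\,w=a_2\sigma_2(a_1),
\]
where $w$ is the matrix of a transposition. Then $(-1)\otimes\frac1{15}$ would be trivial. But an element of order two survives when an odd number is inverted.
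\end{proof}

We do not claim an algebraic counterpart of Theorem \ref{thm:main}. Our isomorphisms are norm limits, and \cite{BD} shows that the algebraic problem behaves differently already in rank one. We have also not treated periodic 2-graphs, 2-graphs which are not strongly connected, or ranks greater than two. In higher rank the square in Lemma \ref{lem:unique} becomes a cube, and the higher homotopy groups of $U(G)$ can be expected to contribute further obstructions.

\end{document}
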